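\documentclass[aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal sub-Poissonian bounds for Barut-Girardello coherent states of the nonlinear oscillator with position-dependent mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number statistics of the Barut-Girardello coherent states introduced by Amir and Iqbal for the nonlinear oscillator with position-dependent effective mass is determined for every nonlinearity at which these states exist. It is proved that the Mandel parameter $Q$ decreases strictly from $0$ to $-3/4$ as $|z|$ grows. Elementary two-sided bounds fix $Q$ to within $11/(32\langle n\rangle)$, uniformly in the nonlinearity. Furthermore, the bound $Q>-q/(q+1)$ is shown to hold for all coherent states normalized by ${}_0F_q(b_1,\dots,b_q;\cdot)$, $b_j\ge1$, if and only if $q\le6$, and it is then optimal. Moreover, the correlation functions of all orders are shown to increase strictly with $|z|$, which gives their exact ranges.
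\end{abstract}

\maketitle

\section{Introduction}

Only a few nonlinear oscillators can be solved exactly in both classical and quantum mechanics. One of them is the model of Mathews and Lakshmanan \cite{ml,crs},
\begin{equation}\label{ch}
H=\frac12(1+\lambda x^2)p^2+\frac12\,\frac{\alpha^2x^2}{1+\lambda x^2},
\end{equation}
which describes a particle with position-dependent effective mass (PDEM) $(1+\lambda x^2)^{-1}$. For $\lambda<0$ the motion is confined to $|x|<|\lambda|^{-1/2}$, and for $\lambda=0$ the oscillator is linear.

Coherent states (CS) of the linear oscillator have Poissonian statistics \cite{gl}. Barut and Girardello (BG) extended their definition as eigenstates of a lowering operator to $SU(1,1)$ \cite{bg}. Appl and Schiller developed the wider class of hypergeometric CS \cite{as}; see \cite{popov} for a recent account. The departure of such states from Poisson statistics is measured by the Mandel parameter \cite{mandel}
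\begin{equation}
Q=\frac{(\Delta n)^2}{\bar n}-1,\qquad \bar n=\langle n\rangle .
\end{equation}
Amir and Iqbal \cite{ai} constructed BG CS for the oscillator (\ref{ch}). They expressed $Q$ and the second order correlation function through ${}_0F_3$ functions, and inferred sub-Poissonian statistics and antibunching from plots at four values of the nonlinearity. Related families have been examined in the same way \cite{as,ai2,rs,hhmz}.

The closest rigorous results known to us come from other fields. Kalmykov and Karp \cite{kk} proved that a class of hypergeometric functions containing ${}_0F_q$ with positive parameters is log-concave, which amounts to $Q\le0$. This sign also follows from a theorem of Hurwitz \cite{sokal}. For the Conway-Maxwell-Poisson weights $\xi^n/(n!)^\nu$, the ratio of variance to mean tends to $1/\nu$ as $\xi\to\infty$ \cite{dg,gios}, and the limit $\nu\to\infty$ is treated in \cite{huang}. These results give the sign and the asymptotics of $Q$. They do not say how negative $Q$ can be at finite amplitude, or whether it is monotone.

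In the present work we answer both questions for the states of \cite{ai}, and the first one for a whole class of hypergeometric CS. Section II fixes the algebra and the admissible range of $\lambda$, and Section III introduces the states. In Section IV we prove our main result, that $Q$ decreases strictly from $0$ to $-3/4$ and obeys uniform two-sided bounds [Eqs.~(\ref{mono}), (\ref{two}) and (\ref{range})]. In Section V we show that the asymptotic value $-q/(q+1)$ bounds $Q$ from below for all ${}_0F_q$ states with $b_j\ge1$ exactly when $q\le6$. Section VI treats the correlation functions of all orders, and Section VII contains concluding remarks.

\section{Ladder operators and algebraic structure}

With $\zeta=\sqrt\alpha\,x$, $\tilde\lambda=\lambda/\alpha$ and the ordering used in \cite{ai}, the quantum Hamiltonian is
\begin{equation}
\hat H=\frac\alpha2\left[-\frac{d}{d\zeta}(1+\tilde\lambda\zeta^2)\frac{d}{d\zeta}+\frac{\zeta^2}{1+\tilde\lambda\zeta^2}\right]=\alpha\Big(\hat H_1+\frac12\Big).
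\end{equation}
Its spectrum is standard (compare \cite{crs}). For $\lambda<0$ we put
\begin{equation}
\kappa=|\tilde\lambda|/2,\qquad a=1+1/\kappa>1 .
\end{equation}
In the variable $u=|\tilde\lambda|^{1/2}\zeta$, the eigenvalue problem is the associated Legendre equation. The eigenstates $|\varphi_n\rangle\propto(1-u^2)^{(a-1)/4}C_n^{(a/2)}(u)$ are complete, and
\begin{equation}
\hat H_1|\varphi_n\rangle=E_n|\varphi_n\rangle,\qquad E_n=n+\kappa n(n+1)=\kappa\, n(n+a).
\end{equation}
The ladder operators of \cite{ai} act as $\hat L_-|\varphi_n\rangle=\sqrt{E_n}\,|\varphi_{n-1}\rangle$, with $\hat L_+=\hat L_-^\dagger$.

For $\lambda>0$, the substitution $\tilde\lambda^{1/2}\zeta=\sinh y$, together with multiplication of the wave function by $(\cosh y)^{1/2}$, turns $2\hat H/(\alpha\tilde\lambda)$ into the P\"oschl-Teller operator
\begin{equation}
-\frac{d^2}{dy^2}+\tilde\lambda^{-2}+\frac14-\frac{\tilde\lambda^{-2}-1/4}{\cosh^2y}.
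\end{equation}
Its bound states are those with $0\le n<1/\tilde\lambda-1/2$. A lowering operator on their span is nilpotent, so it has no eigenstate with nonzero eigenvalue. Hence the nonlinear oscillator has BG CS of the type considered in \cite{ai} only for $\lambda<0$, which we assume from now on. The values $\tilde\lambda/2\ge0.39$ plotted in \cite{ai} allow at most one bound state, so those plots describe a formal series.

The construction of \cite{ai} uses the operators
\begin{equation}
\hat K_-=\hat L_-\hat H_1^{1/2},\qquad \hat K_+=\hat K_-^\dagger,\qquad \hat K_0=\hat H_1+\tfrac12 .
\end{equation}
Note that $[\hat K_0,\hat K_+]|\varphi_n\rangle=[1+2\kappa(n+1)]\hat K_+|\varphi_n\rangle$, so the $su(1,1)$ relations stated there hold only at $\lambda=0$. As for the trigonometric P\"oschl-Teller potential \cite{agmkp}, the algebra $su(1,1)$ is generated by $\hat L_\pm/\sqrt\kappa$ and $\hat n+(a+1)/2$, where $\hat n|\varphi_n\rangle=n|\varphi_n\rangle$. This does not affect the eigenstates of $\hat K_-$, which depend only on $\hat K_-|\varphi_n\rangle=E_n|\varphi_{n-1}\rangle$.

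\section{Barut-Girardello coherent states}

The normalized solutions of $\hat K_-|z\rangle=z|z\rangle$ are \cite{ai}
\begin{equation}\label{cs}
|z\rangle=\frac1{\sqrt{N(\xi)}}\sum_{n=0}^\infty\frac{(z/\kappa)^n}{n!\,(a+1)_n}|\varphi_n\rangle,\qquad \xi=\frac{|z|^2}{\kappa^2},
\end{equation}
where $(b)_n$ is the Pochhammer symbol. We always take $z\neq0$. The weighting distribution has the hypergeometric form \cite{as}
\begin{equation}\label{pn}
P_n=\frac{c_n\xi^n}{N(\xi)},\qquad c_n=\frac1{n!\,(b_1)_n\cdots(b_q)_n},\qquad N(\xi)={}_0F_q(b_1,\dots,b_q;\xi),
\end{equation}
with $q=3$ and $(b_1,b_2,b_3)=(1,a+1,a+1)$. More generally, for an integer $\gamma\ge1$ the eigenstates of $\hat L_-\hat H_1^{(\gamma-1)/2}$ have $c_n=[n!(a+1)_n]^{-\gamma}$, so that $q=2\gamma-1$ and all $b_j\ge1$. The case $\gamma=1$ gives the $su(1,1)$ states proper.

In order to study $Q$, we consider two independent counts $k$ and $l$ drawn from (\ref{pn}), and fix their sum $m=k+l$. With $\delta=k-l$, let
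\begin{equation}
T_m=\sum_{k+l=m}c_kc_l,\qquad \langle f\rangle_m=\frac1{T_m}\sum_{k+l=m}c_kc_lf(\delta),\qquad U_m=\langle\delta^2\rangle_m .
\end{equation}
These quantities do not depend on $\xi$. The unconditional means of $k+l$ and $(k-l)^2$ are $2\bar n$ and $2(\Delta n)^2$, so
\begin{equation}\label{copies}
2N^2\bar n=\sum_{m\ge1}mT_m\xi^m,\qquad 2N^2(\Delta n)^2=\sum_{m\ge1}U_mT_m\xi^m .
\end{equation}
Dividing, we obtain
\begin{equation}\label{avg}
1+Q=\sum_{m\ge1}R_mW_m,\qquad R_m=\frac{U_m}{m},\qquad W_m=\frac{mT_m\xi^m}{2N^2\bar n}.
\end{equation}
The $W_m$ form a probability distribution, with mean
\begin{equation}\label{mbar}
\bar m=\frac{4\bar n^2+2(\Delta n)^2}{2\bar n}=2\bar n+1+Q .
\end{equation}

\section{Statistical properties}

Throughout this section $c_n=[n!(a+1)_n]^{-2}$ with $a\ge1$. If $R_m$ were decreasing, the monotonicity of $Q$ would follow from Eq.~(\ref{avg}) by the lemma of Biernacki and Krzy\.z \cite{bk}. However, direct evaluation gives
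\begin{equation}\label{first}
R_1=1,\qquad R_2=\frac{2(a+1)^2}{3a^2+10a+9},\qquad R_3=\frac{3(a^2+4a+5)}{5a^2+28a+41},
\end{equation}
and $R_3>R_2$ for $a$ near $1$. We shall show that this is the only possible increase, and that the neighbouring decreases outweigh it.

We begin with a recursion for $U_m$. Its derivation is in the spirit of the recurrences for sums of powers of binomial coefficients \cite{cusick}. For a given $m\ge1$ we abbreviate
\begin{equation}
s=m+a,\qquad \Pi=m(m+2a)=s^2-a^2,\qquad t=t_m=s^2/\Pi>1 .
\end{equation}
For $k+l=m$ we have $4k(k+a)=\Pi+2s\delta+\delta^2$. Also $k^2(k+a)^2c_k=c_{k-1}$, with $c_{-1}=0$. Hence, for every function $f$,
\begin{equation}
\big\langle(\Pi+2s\delta+\delta^2)^2f(\delta)\big\rangle_m=\Lambda\,\langle f(\delta+1)\rangle_{m-1},\qquad \Lambda=16\,T_{m-1}/T_m .
\end{equation}
Odd moments of $\delta$ vanish by symmetry. With $Y_j=\langle\delta^{2j}(\Pi+\delta^2)\rangle_m$, the choices $f=1,\delta,\delta^2,\delta^3$ give, respectively,
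\begin{align}
\Pi^2+(\Pi+4s^2)U_m+Y_1&=\Lambda, & 4sY_1&=\Lambda,\nonumber\\
\Pi Y_1+Y_2+4s^2(Y_1-\Pi U_m)&=\Lambda(U_{m-1}+1), & 4sY_2&=\Lambda(3U_{m-1}+1).
\end{align}
We eliminate $\Lambda$ and $Y_2$, and introduce
\begin{equation}\label{phi}
\phi_m=(4s-3)U_{m-1}-\Pi+s .
\end{equation}
The two remaining equations are
\[
(4s-1)Y_1=\Pi^2+(\Pi+4s^2)U_m,\qquad (4s^2-3s+1-\phi_m)Y_1=4s^2\Pi U_m .
\]
Their quotient yields
\begin{equation}\label{rec}
\frac{\Pi}{U_m}=4s+1-4t+\varepsilon_m,\qquad \varepsilon_m=\frac{(4s+2)\phi_m+2s-2}{4s^2-3s+1-\phi_m}.
\end{equation}
Under $m\to m+1$ we have $s\to s+1$ and $\Pi\to\Pi+2s+1$. Therefore
\begin{equation}\label{rec2}
\phi_{m+1}=(4s+1)U_m-\Pi-s=\frac{4ts-s-\varepsilon_m(\Pi+s)}{4s+1-4t+\varepsilon_m}.
\end{equation}

We now prove by induction that
\begin{equation}\label{inv}
-\tfrac13\le\phi_m\le2t_m\qquad(m\ge4).
\end{equation}
For $m=4$, Eq.~(\ref{first}) gives
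\[
\phi_4=\frac{a^3+5a^2+25a+93}{5a^2+28a+41}>0,\qquad
2t_4-\phi_4=\frac{a^4+40a^3+205a^2+204a-88}{4(a+2)(5a^2+28a+41)}>0 .
\]
Suppose that (\ref{inv}) holds for some $m\ge4$. Then $s\ge5$ and $\Pi=m(s+a)\ge4(s+1)$, so that $4t\le s$ and $t_{m+1}\ge2t/3$. The numerator of $\varepsilon_m$ lies between $(2s-8)/3>0$ and $(10s+2)t$, and its denominator is at least $4s^2-\frac72s+1$. Thus
\begin{equation}\label{eps}
0<\varepsilon_m\le\frac{(10s+2)\,t}{4s^2-\frac72s+1}\le\frac{4t}{s+1},
\end{equation}
where the last step is equivalent to $6s^2-26s+2\ge0$, which holds for $s\ge5$. Since $\Pi+s\le s(s+1)$, the numerator in Eq.~(\ref{rec2}) lies between $-s$ and $4ts$, while the denominator exceeds $3s$. Hence $-1/3\le\phi_{m+1}\le4t/3\le2t_{m+1}$. This proves (\ref{inv}), and with it (\ref{eps}), for all $m\ge4$.

Next we order the numbers $R_m$. For $m\ge4$, Eqs.~(\ref{phi}), (\ref{rec}), (\ref{inv}) and (\ref{eps}) give
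\begin{equation}\label{sep}
R_{m-1}\ge\frac{\Pi-s-1/3}{(m-1)(4s-3)},\qquad R_m<\frac{s+a}{4s+1-4t}.
\end{equation}
To compare the two bounds we use $(m-1)(s+a)=\Pi-s-a$ and $(t-1)\Pi=a^2$:
\begin{align}
&(\Pi-s-\tfrac13)(4s+1-4t)-(4s-3)(\Pi-s-a)\nonumber\\
&\qquad=(4s-3)(a-\tfrac13)-4(t-1)(\Pi-s-\tfrac13)\nonumber\\
&\qquad\ge(4a+13)(a-\tfrac13)-4a^2=\tfrac13(35a-13)>0 .
\end{align}
It follows that $R_3>R_4>R_5>\cdots$. At $m=4$, Eq.~(\ref{sep}) reads $R_4<4(a+2)^2/(7a^2+42a+52)$. This implies $R_4<R_2$, because
\[
(a+1)^2(7a^2+42a+52)-2(a+2)^2(3a^2+10a+9)=a^4+12a^3+21a^2-6a-20>0 .
\]
Finally, $R_1-R_2>1/3$, and
\[
R_3-R_2=\frac{53+38a-12a^2-10a^3-a^4}{(5a^2+28a+41)(3a^2+10a+9)}\le\frac{68}{1628}<\frac1{21},
\]
since for $a\ge1$ the numerator decreases and the denominator increases. In terms of $D_m=R_m-R_{m+1}$, we have shown that
\begin{equation}\label{D}
D_m>0\quad(m\neq2),\qquad D_1>-7D_2,\qquad D_3>-D_2 .
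\end{equation}

We can now differentiate Eq.~(\ref{avg}). We have $\xi\,dW_m/d\xi=(m-\bar m)W_m$ and $\sum|D_m|<\infty$, so summation by parts gives
\begin{equation}\label{der}
\xi\frac{dQ}{d\xi}=-\sum_{m\ge1}D_mG_m,\qquad G_m=\sum_{j\le m}(\bar m-j)W_j=\sum_{j>m}(j-\bar m)W_j .
\end{equation}
Each $G_m$ is positive, by the first expression if $m<\bar m$ and by the second otherwise. Moreover,
\begin{equation}\label{G}
G_2\le\max(7G_1,G_3).
\end{equation}
Indeed, $G_2\le G_1$ if $\bar m\le2$, and $G_2\le G_3$ if $\bar m\ge3$. For the remaining case $2<\bar m<3$, note that $c_1^2/9\le c_2\le c_1^2/4$ and $c_3\ge c_1c_2/36$. Thus $T_1=2c_1$, $T_2\le\frac32c_1^2$ and $T_4\ge c_2^2+2c_1c_3\ge c_1^4/54$, which gives
\[
\frac{W_4}{W_2}=\frac{T_1^2T_4}{2T_2^3}\Big(\frac{W_2}{W_1}\Big)^2\ge\frac8{729}\Big(\frac{W_2}{W_1}\Big)^2 .
\]
If $W_2>12W_1$, we would have $W_4>\frac76W_2>W_2+2W_1$, and so $\bar m-3\ge W_4-W_2-2W_1>0$. Therefore $W_2\le12W_1$, and
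\[
\frac{G_2}{G_1}=1+\frac{\bar m-2}{\bar m-1}\,\frac{W_2}{W_1}\le7 ,
\]
which establishes (\ref{G}).

If $D_2\ge0$, the sum in Eq.~(\ref{der}) is clearly positive. If $D_2<0$, Eqs.~(\ref{D}) and (\ref{G}) give $D_1G_1+D_3G_3>|D_2|G_2$, and it is again positive. We conclude that, for every $\lambda<0$ and every $z\ne0$,
\begin{equation}\label{mono}
\boxed{\ \frac{dQ}{d|z|}<0\ }.
\end{equation}
Since $1+Q\to R_1=1$ as $z\to0$, we also have $Q<0$.

The same estimates determine the size of $Q$. Consider the concave function
\[
h(m)=\frac{\Pi}{4s}=\frac14\Big(m+a-\frac{a^2}{m+a}\Big),\qquad m\ge0 .
\]
It satisfies $h(0)=U_0=0$ and
\begin{equation}\label{Uh}
0<U_m-h(m)\le\tfrac58\qquad(m\ge1).
\end{equation}
For $m=1$ the difference is $\frac12+\frac1{4(a+1)}$. For $m=2$ it is $r(4r-r^2-2)/(r^2+2)$ with $r=(a+1)/(a+2)\in[\frac23,1)$, which lies in $(0,\frac13]$. For $m\ge3$, Eq.~(\ref{rec2}) gives
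\[
(4s+1)[U_m-h(m)]=s+\phi_{m+1}-h(m).
\]
Here $0<h(m)<s/4$ and $-\frac13\le\phi_{m+1}\le(s+1)/2$, so the difference lies in $(0,\frac12)$.

The left half of (\ref{Uh}) says that $R_m>\frac14+\frac{a}{4(m+a)}$. We insert this convex bound into Eq.~(\ref{avg}) and apply Jensen's inequality, with $\bar m<2\bar n+1$ from Eq.~(\ref{mbar}). The right half, together with Eq.~(\ref{copies}) and the concavity of $h$, gives $2(\Delta n)^2<h(2\bar n)+\frac58$. Together they yield
\begin{equation}\label{two}
\boxed{\ \frac{a}{4(2\bar n+a+1)}<Q+\frac34<\frac{a}{4(2\bar n+a)}+\frac5{16\,\bar n}\ },\qquad a=1+\frac{2\alpha}{|\lambda|}.
\end{equation}
Because $(2\bar n+a)^2\ge8a\bar n$, the two bounds differ by less than $11/(32\bar n)$ for every $\lambda<0$. All $c_n$ are positive, so $\bar n\to\infty$ as $|z|\to\infty$, and then $Q\to-3/4$. Thus each value in the interval
\begin{equation}\label{range}
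-\tfrac34<Q<0
\end{equation}
is attained at exactly one $|z|$, and no other value occurs.

Equation (\ref{two}) also describes the harmonic limit. For weak nonlinearity, $Q$ stays near $-1/2$ while $1\ll\bar n\ll\alpha/|\lambda|$, and it approaches $-3/4$ only when $\bar n\gg\alpha/|\lambda|$. At fixed $z$, the state (\ref{cs}) tends as $\lambda\to0$ to a multiple of $\sum_n(z^n/n!)|\varphi_n\rangle$. This is not a Glauber state. It is the case $q=1$, $b_1=1$ of Eq.~(\ref{pn}), for which $Q\to-1/2$ at large $|z|$ by Eq.~(\ref{lim}) below. Hence the limits $\lambda\to0$ and $|z|\to\infty$ do not commute.

\section{Generalized hypergeometric coherent states}

We now consider the general distribution (\ref{pn}) with $q\ge1$ and all $b_j\ge1$, and put $\nu=q+1$. It is known \cite{dlmf} that $N(\xi)=A\xi^{B}\exp(\nu\xi^{1/\nu})[1+o(1)]$ as $\xi\to\infty$, uniformly in a sector around the positive axis, for constants $A>0$ and $B$. By Cauchy's estimates, the resulting expansion of $\ln N$ may be differentiated with respect to $\ln\xi$. This gives $\bar n\sim\xi^{1/\nu}$ and $(\Delta n)^2\sim\xi^{1/\nu}/\nu$, so that
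\begin{equation}\label{lim}
\lim_{\xi\to\infty}Q=\frac1\nu-1=-\frac q{q+1}.
\end{equation}
Our aim is to decide when this limit is a lower bound for all $\xi$.

We first reduce the problem to $b_1=\dots=b_q=1$ by a standard sign-change argument \cite{whitt}. Let $P'_n\propto\xi'^{\,n}/(n!)^\nu$, with $\xi'$ chosen so that $P$ and $P'$ have the same mean. The quotient of consecutive terms of $P_n/P'_n$ is $(\xi/\xi')\prod_j n/(n+b_j-1)$, which is nondecreasing in $n$. So $P_n/P_n'$ is log-convex, and the set where $P_n<P'_n$ is an interval of integers. If it is empty, then $P=P'$. It cannot be of the form $[n_1,\infty)$, since then $\sum(n-n_1+\frac12)(P_n-P'_n)<0$, although the means agree. If it is $[n_1,n_2]$, then
\begin{equation}
(\Delta n)^2_P-(\Delta n)^2_{P'}=\sum_n(n-n_1)(n-n_2)(P_n-P'_n)\ge0 .
\end{equation}
Thus it suffices to treat $c_n=(n!)^{-\nu}$. In that case Eq.~(\ref{copies}) gives
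\begin{equation}\label{C}
2N^2\big[\nu(\Delta n)^2-\bar n\big]=\sum_{m\ge1}C_m\xi^m,\qquad C_m=\sum_{k+l=m}\frac{\nu\delta^2-m}{(k!\,l!)^\nu}.
\end{equation}
For $\nu=2$, the variance of the hypergeometric distribution gives $U_m=m^2/(2m-1)>m/2$, so every $C_m$ is positive.

Let now $3\le\nu\le7$. We show first that $C_m>0$ for $m\ge\nu+1$. Put $L=m+1$ and $\beta=\nu/L\le7/9$. We regard $(k!\,l!)^{-\nu}$ as an even function of $\delta\in m+2\mathbb Z$ which vanishes for $|\delta|>m$. As $\delta$ passes from $\eta-1$ to $\eta+1$, with $0<\eta\le L$, this function is multiplied by $[(L-\eta)/(L+\eta)]^\nu$. It is therefore a positive multiple of $e^{-\beta\delta^2/2}\chi(\delta)$, where
\[
\chi(\delta)=\prod_{\substack{0<\eta<|\delta|\\ \eta\in L+2\mathbb Z}}\psi(\eta/L)^\nu,\qquad \psi(y)=e^{2y}\,\frac{\max(1-y,0)}{1+y}.
\]
For $y\ge0$ we have $0\le\psi\le1$. We also have $\psi(y)\ge1-y^3$, because $e^{2y}\ge(1+y)(1+y+y^2)$. Using $2\eta^3\le\int_{\eta-1}^{\eta+1}y^3dy$, we get
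\[
1\ge\chi(\delta)\ge1-\frac{\nu\delta^4}{8L^3}=1-\frac{\beta^3\delta^4}{8\nu^2}.
\]
Since $m/\nu=1/\beta-1/\nu$, a positive multiple of $C_m$ is bounded below by
\begin{align}\label{poisson}
&\sum_{\delta\in m+2\mathbb Z}\Big(\delta^2-\frac1\beta+\frac1\nu-\frac{\beta^3\delta^6}{8\nu^2}\Big)e^{-\beta\delta^2/2}\nonumber\\
&\qquad=\sqrt{\frac\pi{2\beta}}\sum_{j\in\mathbb Z}(-1)^{jm}\Big[\frac1\nu+\frac{v_j^3-15v_j^2+45v_j-15}{8\nu^2}-\frac{v_j}\beta\Big]e^{-v_j/2}.
\end{align}
Here $v_j=\pi^2j^2/\beta$, and the equality is the Poisson summation formula.

The term $j=0$ equals $(8\nu-15)/(8\nu^2)\ge41/392>0.104$. For $j\ne0$ we have $v_j>12.68j^2$. The first two terms in the square bracket then have a sum between $0$ and $v_j^3/72$, and also $0<v_j/\beta\le v_j^2/\pi^2\le v_j^3/72$. So the bracket has modulus at most $v_j^3/72$. As $v^3e^{-v/2}$ decreases for $v>6$, the terms with $j\ne0$ have total modulus at most
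\[
\frac1{36}\sum_{j\ge1}(12.68j^2)^3e^{-6.34j^2}<0.101 .
\]
Hence (\ref{poisson}) is positive, and so is $C_m$.

It remains to treat the terms $m\le\nu$, some of which are negative. We set $\xi=2^\nu y$ and $d_m=2^{\nu(m-1)-1}C_m$, so that $C_m\xi^m=2^{\nu+1}d_my^m$. Dropping the positive terms with $|\delta|\ge4$ from Eq.~(\ref{C}), we find
\begin{gather*}
d_1=\nu-1,\qquad d_2=4\nu-2-2^\nu,\qquad d_3=(\nu-3)2^\nu+(9\nu-3)(\tfrac23)^\nu,\\
d_4\ge(4\nu-4)(\tfrac43)^\nu-2^{\nu+1},\qquad d_5\ge(\nu-5)(\tfrac43)^\nu+(9\nu-5)(\tfrac23)^\nu,\\
d_6\ge(4\nu-6)(\tfrac23)^\nu-3(\tfrac89)^\nu,\qquad d_7\ge(\nu-7)(\tfrac49)^\nu+(9\nu-7)(\tfrac4{15})^\nu .
\end{gather*}
Rounding these numbers down gives the following lower bounds for $\sum_{m\le\nu}d_my^{m-1}$ on $y>0$:
\begin{align*}
\nu=3:&\quad 2+2y+7y^2,\\
\nu=4:&\quad (3-2y+22y^2)+5y^3,\\
\nu=5:&\quad (4-14y+69y^2)+3y^3+5y^4,\\
\nu=6:&\quad (5-42y+89y^2)+y^2(107-16y+9y^2),\\
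\nu=7:&\quad (6-102y+434y^2)+y^2(81.5-76.3y+18y^2)+y^4(0.3-0.03y+0.005y^2).
\end{align*}
Every quadratic in parentheses has negative discriminant. The series (\ref{C}) is therefore positive for $2\le\nu\le7$, and we arrive at
\begin{equation}\label{floor}
\boxed{\ Q>-\frac q{q+1}\quad\text{for all }\xi>0\text{ and all }b_1,\dots,b_q\ge1,\quad\text{if }1\le q\le6\ }.
\end{equation}
By Eq.~(\ref{lim}), the constant is optimal for each choice of the $b_j$. In particular, for the eigenstates of $\hat L_-$, $\hat K_-$ and $\hat L_-\hat H_1$, the infimum of $Q$ is $-1/2$, $-3/4$ and $-5/6$ respectively, for every $\lambda<0$.

The restriction on $q$ cannot be relaxed. Let $\nu\ge8$, $b_j=1$ and $\xi=2^{\nu/2}$. Then $P_0=P_2=P_1/\xi$, and $P_n/P_{n-1}=(\sqrt2/n)^\nu<1/400$ for $n\ge3$. Thus $\bar n>1$ and $P_2<1/(\xi+2)$, so that
\begin{equation}
1+Q<\langle(n-1)^2\rangle<2.02\,P_2<\frac{2.02}{2^{\nu/2}+2}<\frac1\nu .
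\end{equation}
Hence the bound (\ref{floor}) fails for every $q\ge7$. For these states $Q$ falls below its own limit, so the monotonicity (\ref{mono}) is not a general property of ${}_0F_q$ states.

\section{Higher order correlation functions}

Antibunching of order $k\ge2$ is measured by
\[
g^{(k)}(0)=\frac{\langle n(n-1)\cdots(n-k+1)\rangle}{\bar n^k}.
\]
In this section $q\ge1$ and $b_j>0$ are arbitrary. Hurwitz's theorem (see Theorem 1 of \cite{sokal}) states that ${}_0F_q$ is then an entire function of order $1/(q+1)$ whose zeros $-\xi_i$ are all real and negative. By Hadamard's theorem, $N(\xi)=\prod_{i=1}^\infty(1+\xi/\xi_i)$. It follows that
\begin{equation}
\langle(1+u)^n\rangle=\prod_i(1+p_iu),\qquad p_i=\frac\xi{\xi+\xi_i},
\end{equation}
which is the familiar representation by independent Bernoulli trials \cite{pitman}. Hence $g^{(k)}(0)=k!\,\sigma_k/\sigma_1^k$, where $\sigma_k$ is the $k$th elementary symmetric function of the $p_i$ and $\sigma_1=\bar n$.

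We indicate omitted variables by superscripts, and use the identities
\[
\xi\frac{dp_i}{d\xi}=p_i(1-p_i),\qquad k\sigma_k=\sum_jp_j\sigma_{k-1}^{(j)},\qquad \sigma_{k-1}^{(j)}-\sigma_{k-1}^{(i)}=(p_i-p_j)\sigma_{k-2}^{(i,j)} .
\]
All series converge locally uniformly, because $\sum1/\xi_i<\infty$. We obtain
\begin{align}
\sigma_1\sigma_k\,\xi\frac{d}{d\xi}\ln g^{(k)}(0)&=k\sigma_k\sum_ip_i^2-\sigma_1\sum_jp_j^2\sigma^{(j)}_{k-1}
=\sum_{i,j}p_ip_j(p_i-p_j)\sigma_{k-1}^{(j)}\nonumber\\
&=\sum_{i<j}p_ip_j(p_i-p_j)^2\sigma_{k-2}^{(i,j)}>0 .
\end{align}
The inequality is strict because the $p_i$ are positive and tend to zero. Thus every $g^{(k)}(0)$ increases strictly with $|z|$.

As $\xi\to0$, Eq.~(\ref{pn}) gives $g^{(k)}(0)\to\prod_jb_j^k/(b_j)_k$. For the other limit, note that $k!\sigma_k/\sigma_1^k$ is the probability that $k$ independent draws from the distribution $p_i/\sigma_1$ are all different. Since $Q=-\sum p_i^2/\sigma_1$, the union bound gives
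\begin{equation}
0<1-g^{(k)}(0)\le\binom k2\frac{\sum_ip_i^2}{\sigma_1^2}=\binom k2\frac{|Q|}{\bar n},
\end{equation}
which tends to zero as $|z|\to\infty$. For the BG CS (\ref{cs}), the exact range is therefore
\begin{equation}
\frac1{k!}\left[\frac{(a+1)^k}{(a+1)_k}\right]^2<g^{(k)}(0)<1,\qquad k\ge2 .
\end{equation}

\section{Conclusion}

The number statistics of the BG CS of the nonlinear oscillator with PDEM has been determined in the whole range $\lambda<0$ in which these states exist. The Mandel parameter decreases strictly from $0$ to $-3/4$. The variance can thus be brought arbitrarily close to one quarter of the Poissonian value, but never to or below it. The bounds (\ref{two}) locate the crossover from the harmonic value $-1/2$ at $\bar n\sim\alpha/|\lambda|$. Antibunching occurs at every order and weakens monotonically as $|z|$ grows.

For hypergeometric CS with $b_j\ge1$, the asymptotic value $-q/(q+1)$ is a lower bound for the whole class exactly when $q\le6$. The monotonicity of $Q$ has been proved here for the parameters $(1,a+1,a+1)$ with $a\ge1$, which cover the oscillator. We have not classified the other parameters for which it holds.

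\end{document}
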